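\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\RR}{\mathbb R}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Am}{\mathbf A}\newcommand{\Bm}{\mathbf B}\newcommand{\Cm}{\mathbf C}
\newcommand{\Dm}{\mathbf D}\newcommand{\Fm}{\mathbf F}\newcommand{\Gm}{\mathbf G}
\newcommand{\Hm}{\mathbf H}\newcommand{\Id}{\mathbf I}\newcommand{\Km}{\mathbf K}
\newcommand{\Lm}{\mathbf L}\newcommand{\Pm}{\mathbf P}\newcommand{\Qm}{\mathbf Q}
\newcommand{\Rv}{\mathbf R}\newcommand{\Um}{\mathbf U}\newcommand{\Wm}{\mathbf W}
\newcommand{\av}{\mathbf a}\newcommand{\bv}{\mathbf b}\newcommand{\cv}{\mathbf c}
\newcommand{\dv}{\mathbf d}\newcommand{\ev}{\mathbf e}\newcommand{\fv}{\mathbf f}
\newcommand{\gv}{\mathbf g}\newcommand{\hv}{\mathbf h}\newcommand{\jv}{\mathbf j}
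\newcommand{\pv}{\mathbf p}\newcommand{\qv}{\mathbf q}\newcommand{\sv}{\mathbf s}
\newcommand{\tv}{\mathbf t}\newcommand{\uv}{\mathbf u}\newcommand{\vv}{\mathbf v}
\newcommand{\wv}{\mathbf w}\newcommand{\xv}{\mathbf x}\newcommand{\yv}{\mathbf y}
\newcommand{\zv}{\mathbf z}
\newcommand{\betav}{\boldsymbol\beta}\newcommand{\xiv}{\boldsymbol\xi}
\newcommand{\lamv}{\boldsymbol\lambda}\newcommand{\Sig}{\boldsymbol\Sigma}
\newcommand{\Ru}{\mathcal R_{\mathrm u}}\newcommand{\Rd}{\mathcal R_{\mathrm d}}
\newcommand{\Su}{\mathcal S_{\mathrm u}}\newcommand{\Sd}{\mathcal S_{\mathrm d}}
\newcommand{\Bc}{\mathcal B}\newcommand{\Cc}{\mathcal C}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\piv}{piv}\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Rate-Region Duality for Integer-Forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

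\begin{abstract}
Integer-forcing can be used on a Gaussian multiple-input multiple-output (MIMO) multiple-access channel (MAC) and on the broadcast channel (BC) with the transposed channel matrix. He, Nazer, and Shamai showed that the two architectures attain the same sum rate under a total power constraint. We prove that they attain the same rate tuples, for every fixed choice of the integer, equalization, and beamforming matrices, and without time sharing. We also settle the duality question for integer-forcing with successive cancellation and dirty-paper coding. Every uplink tuple is then attainable on the downlink, while the reverse passage can cost $\frac12\log L$ bits for each of the $L$ users, and never more. Finally, we show that the known gap of $\frac L2\log L$ bits to the sum capacity can be made arbitrarily small. With one codeword per single-antenna user, the worst-case gap to the whole capacity region is $\frac12\log L+O(1)$ bits per user.
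\end{abstract}

\section{Introduction}

Under a total power constraint, the Gaussian MIMO MAC and the transposed MIMO BC have the same capacity region \cite{vjg,vt,wss}. Conventional linear architectures obey a finer duality. If the equalizers of one link serve as the beamformers of the other, the powers can be reallocated so that every user keeps its rate \cite{vt}. A downlink design problem with individual rate targets can therefore be solved on the uplink.

An integer-forcing receiver decodes integer combinations of the codewords and then solves for the messages \cite{ng,zneg}. On the downlink, the transmitter inverts these combinations in advance \cite{hc}. He, Nazer, and Shamai \cite{hns} proved that the two architectures are dual in the sum rate. The obstacle to duality for individual rates is that users must be matched to rows of the integer matrix. The permitted matchings depend on the order of the noise variances on the uplink and on the order of the powers on the downlink, and these orders may disagree.

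We remove this obstacle by choosing the matching and the powers together. The resulting duality holds for every rate tuple, with no change to the coding schemes and no assumption on the matrices. The main tool is a rearrangement inequality for Gaussian elimination. It also answers the question, left open in the conclusion of \cite{hns}, of duality between integer-forcing with successive interference cancellation (SIC) and with dirty-paper coding (DPC).

As an application, we determine how closely integer-forcing approaches the capacity region. We prove achievability and converse bounds on the uplink, and the two directions of duality carry them to the downlink.

\subsection{Related Work}

The closest work is \cite{hns}, which proves duality of effective signal-to-interference-and-noise ratios (SINRs), sum-rate duality, and a gap of $\frac L2\log L$ to the BC sum capacity. The corresponding uplink gap is from \cite{oen14,ncnc}. The earlier conference paper \cite{hns15}, which proposed dirty-paper integer-forcing, speaks of duality for rate tuples. As explained in \cite{hns}, that argument needs the identity matching to be admissible on both links. Later work treats cloud radio access networks \cite{en} and precoder design \cite{silva,qin}. We know of no earlier proof of rate-tuple duality without an admissibility assumption.

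With SIC, integer-forcing can attain the MAC sum capacity \cite{oen13,ncnc}. Zhu and Gastpar \cite{zg} tuned the lattice scalings to attain the whole two-user scalar MAC region with SIC at sufficiently high power; see \cite{zez} for two-user MIMO channels. Our capacity results use the same freedom of scaling, for any number of users and without SIC.

The matching in Section~\ref{s:rearr} is the rank profile, or Bruhat, permutation \cite{dps}, and its extremal property is a form of Gale's theorem on greedy bases \cite{gale}. Monotone power iterations go back to Yates \cite{yates}. Our fixed-point argument for successive minima is in the spirit of McMullen's topological approach to well-rounded lattices \cite{mcm}.

\subsection{Paper Organization}

Section~\ref{s:problem} gives the channel models and Section~\ref{s:overview} states the results. Section~\ref{s:rearr} develops the rearrangement inequality, Section~\ref{s:duality} proves the main theorem, and Section~\ref{s:succ} treats SIC and DPC. Section~\ref{s:conc} concludes. The appendices prove the capacity results.

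\subsection{Notation}

Let $[L]=\{1,\dots,L\}$, $x(S)=\sum_{\ell\in S}x_\ell$, and $x^+=\max(x,0)$. The submatrix of $\Am$ with rows $S$ and columns $T$ is $\Am_{S,T}$, and $\|\Am\|$ is the spectral norm. Vector inequalities, maxima, scalar shifts, and the product $\odot$ are entrywise. We write $\log$ for the base-2 logarithm and set $\log^+x=\log\max(x,1)$. In rate expressions, $0/0=0$.

\section{Problem Statement}\label{s:problem}

A base station has $N$ antennas and user $\ell\in[L]$ has $M_\ell$ antennas. The matrix $\Hm=[\Hm_1\ \cdots\ \Hm_L]$, with $\Hm_\ell\in\RR^{N\times M_\ell}$, is known to all terminals. Noises are i.i.d.\ standard Gaussian.

\noindent\textbf{Uplink Channel.} User $\ell$ sends $\mathbf X_\ell\in\RR^{M_\ell\times n}$, and the base station observes $\sum_\ell\Hm_\ell\mathbf X_\ell+\mathbf Z$.

\noindent\textbf{Downlink Channel.} The base station sends $\mathbf X\in\RR^{N\times n}$, and user $\ell$ observes $\Hm_\ell\T\mathbf X+\mathbf Z_\ell$.

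On either link the expected total energy is at most $nP$, and user $\ell$ has an independent message of rate $R_\ell\ge0$. A tuple $\Rv$ is \emph{achievable} if it is a limit of rate tuples of codes with vanishing error probability.

\section{Overview of Main Results}\label{s:overview}

\subsection{Capacity Regions}

Both links have the same capacity region $\Cc$ \cite{vjg,wss}. It consists of the tuples with
\begin{equation}\label{e:cap}
R(S)\le\tfrac12\log\det\Big(\Id+\sum_{\ell\in S}\Hm_\ell\Km_\ell\Hm_\ell\T\Big)\quad\text{for all }S\subseteq[L],
\end{equation}
for some $\Km_\ell\succeq0$ with $\sum_\ell\tr\Km_\ell\le P$. For fixed covariances this is a polymatroid. Each of its points is dominated by one with equality at $S=[L]$, and the latter points are the convex combinations of the corner points attained by conventional SIC.

\subsection{Integer-Forcing Architectures}

A \emph{design} consists of a nonsingular $\Am\in\ZZ^{L\times L}$, a matrix $\Bm\in\RR^{L\times N}$ with rows $\bv_m\T$, and a block-diagonal matrix $\Cm$ with blocks $\cv_\ell\in\RR^{M_\ell}$. On the uplink, user $\ell$ sends a lattice codeword of power $p_\ell$ along $\cv_\ell$. The base station uses $\bv_m$ to decode the combination given by row $m$ of $\Am$. On the downlink, codeword $m$ has power $q_m$ and is sent along $\bv_m$. User $\ell$ uses $\cv_\ell$ to decode the combination given by column $\ell$ of $\Am$.

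Put $j_m=\|\bv_m\|^2$, $g_\ell=\|\cv_\ell\|^2$, and $W_{m\ell}=[(\Bm\Hm\Cm-\Am)_{m\ell}]^2$. The total uplink and downlink powers are $\gv\T\pv$ and $\jv\T\qv$. The respective vectors of effective noise variances are
\begin{equation}\label{e:noise}
\sv(\pv)=\jv+\Wm\pv,\qquad \tv(\qv)=\gv+\Wm\T\qv .
\end{equation}

\begin{definition}
A \emph{matching} is a bijection $\pi$ from the columns of $\Am$ (the users) to its rows. Given an ordering $\ell_1,\dots,\ell_L$ of the columns, let $T_k=\{\ell_1,\dots,\ell_k\}$. The ordering is \emph{regular} for $\pi$ if every $\Am_{\pi(T_k),T_k}$ is nonsingular. The matching is \emph{uplink-admissible} for $\sv$ if $s_{\pi(\ell_k)}$ is nondecreasing along some regular ordering. It is \emph{downlink-admissible} for $\qv$ if $q_{\pi(\ell_k)}$ is nonincreasing along some regular ordering.
\end{definition}

These are Definitions 2 and 3 of \cite{hns} with the reindexing made explicit. By \cite[Theorems 5 and 6]{hns}, the rates
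\begin{equation}\label{e:rates}
R_\ell\le\tfrac12\log^+\frac{p_\ell}{s_{\pi(\ell)}(\pv)}\quad\text{(uplink)},\qquad
R_\ell\le\tfrac12\log^+\frac{q_{\pi(\ell)}}{t_\ell(\qv)}\quad\text{(downlink)}
\end{equation}
are achievable when $\pi$ is admissible on the link in question. For a fixed design, let $\Ru$ and $\Rd$ be the sets of these tuples, over all admissible matchings and all nonnegative powers with total at most $P$. No convex hull is taken.

\noindent\textbf{Uplink-Downlink Duality.} Theorem 2 of \cite{hns} shows that $\Ru$ and $\Rd$ have the same sum rates. Our main result is that the regions coincide.

\begin{theorem}\label{t:main}
For every channel, design, total power $P$, and rate tuple $\Rv$, the following are equivalent.
\begin{itemize}
\item[(a)] $\Rv\in\Ru$.
\item[(b)] $\Rv\in\Rd$.
\item[(c)] There are powers with $\gv\T\pv=\jv\T\qv\le P$ and a single matching, admissible on both links, for which both bounds in \eqref{e:rates} hold with equality for every user.
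\end{itemize}
\end{theorem}

\subsection{Successive Architectures}

Now add a real lower unitriangular matrix $\Fm$ to the design, and replace $W_{m\ell}$ in \eqref{e:noise} by $[(\Bm\Hm\Cm-\Fm\Am)_{m\ell}]^2$. The uplink decodes rows $1,\dots,L$ in turn, cancelling with $\Fm$. The downlink encodes in the reverse order, precancelling with $\Fm\T$. For any real lower unitriangular $\Lm$, set
\begin{equation}\label{e:xy}
x_\ell=\max\{s_m(\pv):(\Lm\Am)_{m\ell}\ne0\},\qquad y_\ell=\min\{q_m:(\Lm\Am)_{m\ell}\ne0\}.
\end{equation}
Let $\Su$ be the set of tuples with $R_\ell\le\frac12\log^+(p_\ell/x_\ell)$, and $\Sd$ the set with $R_\ell\le\frac12\log^+(y_\ell/t_\ell(\qv))$, each over all $\Lm$ and all powers with total at most $P$. The region $\Su$ is achieved by the successive computation scheme of \cite{ncnc}. We prove in Lemma~\ref{l:dpc} that $\Sd$ is achievable.

\begin{theorem}\label{t:succ}
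\begin{itemize}
\item[(a)] For every channel and design, $\Su\subseteq\Sd$.
\item[(b)] If $\Rv\in\Sd$, then $(\Rv-\frac12\log L)^+\in\Su$. For every $L$, the constant $\frac12\log L$ is best possible, even for the average of the rates.
\item[(c)] There is a channel with two single-antenna users and a tuple that lies in $\Sd$ for one design but lies in $\Su$ for no design.
\end{itemize}
\end{theorem}

\subsection{Gaps to Capacity}

We now optimize the design, using neither SIC, DPC, nor time sharing. As in \cite{hns}, a user may be split into several virtual users, called \emph{streams}, whose rates add.

\begin{theorem}\label{t:zero}
For every channel and $\epsilon>0$, the following hold on both links.
\begin{itemize}
\item[(a)] With $M_\ell$ streams for user $\ell$, integer-forcing attains the sum capacity, or any nonnegatively weighted sum capacity, to within $\epsilon$.
\item[(b)] With at most $(2L-1)\max_\ell M_\ell$ streams in all, it attains $(\Rv-\epsilon)^+$ for any given $\Rv\in\Cc$.
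\end{itemize}
\end{theorem}

The integer coefficients in this construction grow as $\epsilon\to0$. Without the extra streams in (b), a gap remains, and we determine it up to an additive constant. Let $\Gamma_L=\max_{k\le L}\gamma_k$, where $\gamma_k\le1+k/4$ is Hermite's constant \cite{nguyen}.

\begin{theorem}\label{t:gap}
Consider $L\ge2$ single-antenna users with one stream each.
\begin{itemize}
\item[(a)] Let $\delta>\frac12\log\Gamma_L$, for example $\delta=\frac12\log L$. For every channel and every $\Rv\in\Cc$, some design has $(\Rv-\delta)^+\in\Ru=\Rd$.
\item[(b)] There are a channel, a power $P$, and a tuple $\Rv\in\Cc$ such that, for every design, every tuple in $\Ru$, $\Rd$, or $\Su$ falls short of $\Rv$ by at least $\frac12\log L-29$ in some coordinate.
\end{itemize}
\end{theorem}

\section{A Rearrangement Inequality}\label{s:rearr}

For a set $T$ of columns, let $\Bc(T)$ index the rows of $\Am_{[L],T}$ that are not in the span of the rows above them. These rows form a basis of $\RR^T$, so $|\Bc(T)|=|T|$. Also, $T\subseteq T'$ implies $\Bc(T)\subseteq\Bc(T')$, because a dependence on the columns $T'$ restricts to one on $T$. For every lower unitriangular $\Lm$,
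\begin{equation}\label{e:minor}
\det(\Lm\Am)_{\Bc(T),T}=\det\Am_{\Bc(T),T}\ne0 .
\end{equation}
Indeed, on the columns $T$, multiplication by $\Lm$ adds to each basis row a combination of earlier basis rows.

Define $\kappa:\RR^L\to\RR^L$ by
\[
\kappa_m(\yv)=\max_{T:\,m\in\Bc(T)}\ \min_{\ell\in T}y_\ell .
\]
This map is continuous, nondecreasing, and positively homogeneous. We say that $\xv$ \emph{covers} $\sv$ if there is a lower unitriangular $\Lm$ such that $s_m\le x_\ell$ whenever $(\Lm\Am)_{m\ell}\neq0$.

\begin{lemma}\label{l:rearr}
\begin{itemize}
\item[(a)] For each ordering of the columns there is a matching $\pi$ with $\pi(T_k)=\Bc(T_k)$ for all $k$. Both this ordering and $\pi^{-1}(1),\dots,\pi^{-1}(L)$ are regular for $\pi$. If $\yv$ is nonincreasing along the given ordering, then $\kappa_{\pi(\ell)}(\yv)=y_\ell$ for all $\ell$.
\item[(b)] If $\xv$ covers $\sv$, then for each $T$ there is a bijection $f:T\to\Bc(T)$ with $s_{f(\ell)}\le x_\ell$. Moreover,
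\begin{equation}\label{e:rearr}
\sv\T\kappa(\yv)\le\xv\T\yv\qquad\text{for all }\yv\ge0 .
\end{equation}
If $\xv=\sv$, then \eqref{e:rearr} holds for all $\yv\in\RR^L$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
(a) Let $\pi(\ell_k)$ be the unique element of $\Bc(T_k)\setminus\Bc(T_{k-1})$. The given ordering is regular by \eqref{e:minor}. Next, $\rank\Am_{[m],T_k}=|\pi(T_k)\cap[m]|$. Thus, within the first $m$ rows, column $\ell_k$ is independent of the preceding columns exactly when $\pi(\ell_k)\le m$. Hence $\Am_{[m],\pi^{-1}([m])}$ is nonsingular, and the second ordering is regular.

For $m=\pi(\ell_k)$, the choice $T=T_k$ gives $\kappa_m(\yv)\ge y_{\ell_k}$. Conversely, $m\in\Bc(T)$ forces $T\not\subseteq T_{k-1}$, so $\min_{\ell\in T}y_\ell\le y_{\ell_k}$.

(b) A nonzero term in the expansion of the left side of \eqref{e:minor} gives $f$. In particular, $s(\Bc(T))\le x(T)$. Order the columns by nonincreasing $\yv$ and put $y_{\ell_{L+1}}=0$. Summation by parts and (a) give
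\[
\xv\T\yv-\sv\T\kappa(\yv)=\sum_{k=1}^L(y_{\ell_k}-y_{\ell_{k+1}})\big(x(T_k)-s(\Bc(T_k))\big).
\]
The terms with $k<L$ are nonnegative. The last term is nonnegative if $\yv\ge0$, and zero if $\xv=\sv$.
\end{IEEEproof}

\section{Uplink-Downlink Duality}\label{s:duality}

We allow a general $\Fm$ in the two lemmas below, so that they also serve for Theorem~\ref{t:succ}. To see that this includes \eqref{e:rates}, relabel rows and users along the regular ordering that makes $\pi$ admissible. Then $\pi$ is the identity and the leading principal minors of $\Am$ are nonzero, so some $\Lm\Am$ is upper triangular. With $\Fm=\Id$, formula \eqref{e:xy} gives $\xv=\sv(\pv)$ in the uplink case and $\yv=\qv$ in the downlink case. We call this \emph{standard form}.

Given $\Rv$, call user $\ell$ \emph{active} if $R_\ell>0$. Put $\beta_\ell=2^{2R_\ell}$ for active users and $\beta_\ell=0$ for the others. The two links are connected by an identity that follows at once from \eqref{e:noise}:
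\begin{equation}\label{e:recip}
\qv\T\sv(\pv)-\pv\T\tv(\qv)=\jv\T\qv-\gv\T\pv .
\end{equation}

Let $m(\ell)$ be the first row in which column $\ell$ of $\Am$ is nonzero. Then
\begin{equation}\label{e:first}
(\Lm\Am)_{m(\ell),\ell}=(\Fm\Am)_{m(\ell),\ell}=A_{m(\ell),\ell}\in\ZZ\setminus\{0\}.
\end{equation}
If $\cv_\ell=\mathbf 0$, then $W_{m(\ell),\ell}\ge1$, so $x_\ell\ge s_{m(\ell)}\ge p_\ell$ and $t_\ell\ge q_{m(\ell)}\ge y_\ell$. Therefore $g_\ell>0$ for every user with a positive rate on either link. Some $j_m$ may vanish. We fix a number $\eta>0$ that is at most every nonzero $j_m$.

\begin{lemma}\label{l:down}
Suppose that $\pv$ attains $\Rv\in\Su$. Then the iteration
\begin{equation}\label{e:iter}
\yv^{(0)}=\mathbf 0,\qquad \yv^{(i+1)}=\betav\odot\tv\big(\kappa(\yv^{(i)})\big)
\end{equation}
converges to a vector $\yv$ that is positive on the active users. The powers $\qv=\kappa(\yv)$ satisfy $\yv=\betav\odot\tv(\qv)$ and $\jv\T\qv\le\gv\T\pv$.
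\end{lemma}

\begin{IEEEproof}
Let $\sv=\sv(\pv)$ and take $\xv$ from \eqref{e:xy}. Then $\xv\ge0$ covers $\sv$ and $\betav\odot\xv\le\pv$. For active users, $p_\ell>x_\ell$. The iterates are nondecreasing by induction. With $\qv^{(i)}=\kappa(\yv^{(i)})$, inequality \eqref{e:rearr} gives
\[
\sv\T\qv^{(i)}\le\xv\T\yv^{(i)}\le\xv\T\yv^{(i+1)}\le\pv\T\tv(\qv^{(i)}).
\]
By \eqref{e:recip}, $\jv\T\qv^{(i)}\le\gv\T\pv$ for every $i$.

Suppose that the set $T$ of users with $y^{(i)}_\ell\to\infty$ is nonempty. These users are active. By Lemma~\ref{l:rearr}(a), $q_m^{(i)}\to\infty$ for $m\in\Bc(T)$. The power bound then forces $\bv_m=\mathbf 0$, so $s_m=\sum_\ell[(\Fm\Am)_{m\ell}]^2p_\ell$ for these rows. Hadamard's inequality, \eqref{e:minor}, and the integrality of $\Am$ give
\[
\prod_{m\in\Bc(T)}s_m\ge\big(\det\Am_{\Bc(T),T}\big)^2\prod_{\ell\in T}p_\ell>\prod_{\ell\in T}x_\ell .
\]
This contradicts the bijection in Lemma~\ref{l:rearr}(b). Hence the iterates converge, and the limit is a fixed point by continuity. Finally, $y_\ell\ge\beta_\ell g_\ell>0$ for active users.
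\end{IEEEproof}

\begin{lemma}\label{l:up}
Let $\qv\ge0$ and $\tv=\tv(\qv)$, and suppose that $g_\ell>0$ for all active users. Let $\psi:\RR_+^L\to\RR_+^L$ be continuous and nondecreasing. Assume that, for every $\sv\ge0$,
\begin{itemize}
\item[(i)] $(\betav\odot\tv)\T\psi(\sv)\le\qv\T\sv$, and
\item[(ii)] each user $\ell$ has a row $m$ with $|(\Fm\Am)_{m\ell}|\ge1$ and $s_m\le\psi_\ell(\sv)$.
\end{itemize}
Then there is $\pv\ge0$ with $\pv=\betav\odot\psi(\sv(\pv))$, $\gv\T\pv\le\jv\T\qv$, and $p_\ell\ge\eta$ for all active users.
\end{lemma}

\begin{IEEEproof}
Start from $\pv^{(0)}=\mathbf 0$ and set $\pv^{(i+1)}=\betav\odot\max\{\psi(\sv(\pv^{(i)})),\eta\}$. The sequence is nondecreasing, so (i) gives
\[
\tv\T\pv^{(i)}\le\tv\T\pv^{(i+1)}\le\qv\T\sv(\pv^{(i)})+\eta\,\betav\T\tv .
\]
By \eqref{e:recip}, $\gv\T\pv^{(i)}\le\jv\T\qv+\eta\betav\T\tv$. The inactive coordinates are zero, so the sequence converges to a fixed point $\pv$.

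Put $\sv=\sv(\pv)$. For an active user, the row in (ii) satisfies $s_m\le\psi_\ell(\sv)<p_\ell$. If $\bv_m$ were zero, we would have $s_m\ge p_\ell$. Thus $\psi_\ell(\sv)\ge s_m\ge j_m\ge\eta$, and so $\pv=\betav\odot\psi(\sv)$. Now (i) reads $\tv\T\pv\le\qv\T\sv$, and \eqref{e:recip} gives the power bound.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{t:main}]
(a)$\Rightarrow$(b). Pass to standard form and apply Lemma~\ref{l:down}. Order the users by nonincreasing $\yv$. The matching of Lemma~\ref{l:rearr}(a) is downlink-admissible for $\qv$, and $q_{\pi(\ell)}=y_\ell=\beta_\ell t_\ell(\qv)$.

(b)$\Rightarrow$(a). In standard form, $\qv$ is nonincreasing and $\betav\odot\tv(\qv)\le\qv$. The leading principal minors of $\Am\T$ are nonzero, so $-\qv$ covers itself with respect to $\Am\T$. Let $\kappa'$ be the map of Section~\ref{s:rearr} for $\Am\T$, and set $\psi(\sv)=-\kappa'(-\sv)$.

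The last assertion of Lemma~\ref{l:rearr}(b) gives $\qv\T\psi(\sv)\le\qv\T\sv$, which implies (i). Next, order the columns of $\Am\T$ by nondecreasing $\sv$, and let $\pi$ be the inverse of the matching from Lemma~\ref{l:rearr}(a). Then $\pi$ is uplink-admissible for $\sv$, and $\psi_\ell(\sv)=s_{\pi(\ell)}$. Along its regular ordering, column $\ell_k$ of $\Am_{\pi(T_k),T_k}$ is nonzero, which gives (ii). Lemma~\ref{l:up} now provides the uplink powers.

(a)$\Rightarrow$(c). Let $\mathcal K$ be the set of $\pv\ge0$ such that $\gv\T\pv\le P$, $p_\ell\ge\eta$ for active users, and, for some uplink-admissible $\pi$, $p_\ell=\beta_\ell s_{\pi(\ell)}(\pv)$ for all $\ell$. The two constructions above show that $\mathcal K$ is nonempty. It is a bounded finite union of closed polyhedra, so some $\pv\in\mathcal K$ minimizes $\gv\T\pv$.

Pass to standard form, so that $\sv=\sv(\pv)$ is nondecreasing and $\pv=\betav\odot\sv$. Take $\yv$ and $\qv$ from Lemma~\ref{l:down}. Returning to the uplink yields a point of $\mathcal K$ with power at most $\jv\T\qv$. Minimality therefore gives $\jv\T\qv=\gv\T\pv$, and \eqref{e:recip} gives
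\[
\sv\T\kappa(\yv)=\pv\T\tv(\qv)=\sv\T\yv .
\]
Order the users by nonincreasing $y_\ell$, breaking ties by nondecreasing $s_\ell$. Let $\pi$ be the matching of Lemma~\ref{l:rearr}(a). Its two regular orderings make it admissible on both links, and it gives the downlink rates $\Rv$.

Put $u_\ell=s_{\pi(\ell)}$, so that $\uv\T\yv=\sv\T\yv$. For small $\epsilon>0$, the vector $\yv-\epsilon\sv$ is nonincreasing along the same ordering. Hence
\[
\uv\T(\yv-\epsilon\sv)=\sv\T\kappa(\yv-\epsilon\sv)\le\sv\T(\yv-\epsilon\sv),
\]
so $\uv\T\sv\ge\|\sv\|^2$. Since $\|\uv\|=\|\sv\|$, we get $\uv=\sv$. Thus $\pi$ also gives the uplink rates $\Rv$.

The implication (c)$\Rightarrow$(a) is immediate.
\end{IEEEproof}

\begin{example}
Let $\Am=\left[\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right]$, $\Bm=\diag(1,2)$, $\Cm=\Id$, and $\Hm=\Bm^{-1}\Am$. Then $\sv=(1,4)$ and $\tv=(1,1)$. The uplink powers $\pv=(4,64)$ give the rates $(1,2)$. Equating effective SINRs as in \cite{hns} produces $\qv=(4,16)$, whose only admissible matching gives the rates $(2,1)$. Iteration \eqref{e:iter} produces $\qv=(16,4)$, which gives the rates $(1,2)$ with total power $32$ instead of $68$.
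\end{example}

\begin{remark}
Each step of \eqref{e:iter} needs one Gaussian elimination, and the convergence is geometric. Let $\alpha>0$ be the minimum of $g_\ell/t_\ell(\qv)$ over active users. If $\yv^{(i)}\ge\lambda\yv$ with $0\le\lambda\le1$, homogeneity gives $\yv^{(i+1)}\ge\lambda\yv+(1-\lambda)\betav\odot\gv$. By induction, $\yv^{(i)}\ge(1-(1-\alpha)^i)\yv$.
\end{remark}

\section{Successive Cancellation and Dirty-Paper Coding}\label{s:succ}

\subsection{Downlink Architecture}

We use the nested lattices of \cite{oe}, in the form given in \cite[Theorem 4]{hns}. Fix finitely many pairs $(P_i,\sigma_i^2)$ with $0<\sigma_i^2<P_i$, and $\epsilon>0$. For large $n$ and a large prime $\mathsf p$, there are lattices $\Lambda_{\mathrm C,i}\subseteq\Lambda_{\mathrm F,i}$ in $\RR^n$ with the following properties.
\begin{itemize}
\item They form one chain, whose coarsest and finest members satisfy $\mathsf p\Lambda_{\mathrm F}\subseteq\Lambda_{\mathrm C}$.
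\item The second moment of $\Lambda_{\mathrm C,i}$ lies in $(P_i-\epsilon,P_i)$, and $\frac1n\log|\Lambda_{\mathrm F,i}/\Lambda_{\mathrm C,i}|>\frac12\log(P_i/\sigma_i^2)-\epsilon$.
\item Let $\zv_0$ be standard Gaussian and $\zv_k$ uniform on the Voronoi cell of $\Lambda_{\mathrm C,k}$, all independent. If $\alpha_0^2+\sum_{k\ge1}\alpha_k^2P_k\le\sigma_i^2$, nearest-point decoding in $\Lambda_{\mathrm F,i}$ removes the noise $\sum_{k\ge0}\alpha_k\zv_k$ with probability at least $1-\epsilon$.
\end{itemize}
The scheme below combines pre-inversion \cite{hc} with dirty-paper coding, as proposed in \cite{hns15}. It places no condition on the order of the powers.

\begin{lemma}\label{l:dpc}
Every tuple in $\Sd$ is achievable on the downlink.
\end{lemma}

\begin{IEEEproof}
By continuity we may assume $\qv>0$. The zeros of $\Lm\Am$ impose rational linear equations on $\Lm$, so we may take $\Lm$ rational without enlarging the support of $\Lm\Am$. Choose $\mathsf p$ coprime to $\det\Am$ and to the denominators of $\Lm$. Then $\Lambda_{\mathrm F}/\Lambda_{\mathrm C}$ is a vector space over $\mathbb F_{\mathsf p}$, and both matrices are invertible over this field.

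Use the pair $(q_m,q_m/2)$ for codeword $m$, and call its coarse lattice $\Lambda_m$. Use the pair $(y_\ell-\epsilon,t_\ell)$ for each active user. A sublattice has at least the second moment of a lattice containing it. Since the lattices form a chain, \eqref{e:xy} implies
\begin{equation}\label{e:nest}
\Lambda_m\subseteq\Lambda_{\mathrm C,\ell}\quad\text{whenever $\ell$ is active and }(\Lm\Am)_{m\ell}\ne0 .
\end{equation}

\emph{Encoding.} The message of an active user is a coset in $\Lambda_{\mathrm F,\ell}/\Lambda_{\mathrm C,\ell}$. Represent it by $\wv_\ell\in\Lambda_{\mathrm F}/\Lambda_{\mathrm C}$, and put $\wv_\ell=\mathbf 0$ for inactive users. Solve $\sum_mA_{m\ell}\vv_m=\wv_\ell$, $\ell\in[L]$, in this vector space. For $m=L,\dots,1$, choose $\lamv_m\in\Lambda_{\mathrm F}$ in the class $\vv_m+\sum_{i>m}L_{im}\ev_i$ and form
\[
\xiv_m=\Big[\lamv_m+\dv_m-\sum_{i>m}F_{im}\xiv_i\Big]\bmod\Lambda_m .
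\]
Here $\dv_m$ is an independent dither, uniform on the Voronoi cell of $\Lambda_m$. The modulo operation adds a point $\lamv'_m\in\Lambda_m$, and $\ev_m$ denotes its class. Given the messages and the previously formed codewords, $\xiv_m$ is uniform on the same cell. The codewords are therefore independent with mean zero, and $\mathbf X=\sum_m\bv_m\xiv_m\T$ has power at most $\jv\T\qv$.

\emph{Decoding.} By construction, $\sum_iF_{im}\xiv_i=\lamv_m+\lamv_m'+\dv_m$. After equalizing and removing the dithers, user $\ell$ sees $\sum_mA_{m\ell}(\lamv_m+\lamv'_m)$ plus the noise
\[
\mathbf Z_\ell\T\cv_\ell+\sum_m(\Bm\Hm\Cm-\Fm\Am)_{m\ell}\,\xiv_m .
\]
The lattice point has class $\wv_\ell+\sum_i(\Lm\Am)_{i\ell}\ev_i$. By \eqref{e:nest}, it lies in the message coset, and hence in $\Lambda_{\mathrm F,\ell}$. The noise meets the tolerance $t_\ell$, so decoding fails with probability at most $\epsilon$. The dithers can be fixed by the usual averaging argument \cite[Appendix H]{ncnc}.
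\end{IEEEproof}

\subsection{Proof of Theorem~\ref{t:succ}}

(a) Take $\yv$ and $\qv=\kappa(\yv)$ from Lemma~\ref{l:down}. Order the users by nonincreasing $\yv$, and take $\pi$ from Lemma~\ref{l:rearr}(a). Row $m=\pi(\ell_k)$ is not in $\Bc(T_{k-1})$, so subtracting a combination of earlier rows clears its entries on $T_{k-1}$. Every remaining entry lies in a column with $y_\ell\le y_{\ell_k}=q_m$. These row operations define a lower unitriangular matrix for which the minimum in \eqref{e:xy} is at least $y_\ell=\beta_\ell t_\ell(\qv)$. Thus $\Rv\in\Sd$.

(b) Let $\qv$ and $\Lm$ attain $\Rv$, with $\yv$ as in \eqref{e:xy}. Let $\betav$ correspond to $(\Rv-\frac12\log L)^+$, so that $\betav\odot\tv(\qv)\le\yv/L$. Define $\psi_\ell(\sv)=\max\{s_m:(\Lm\Am)_{m\ell}\ne0\}$. Then $y_\ell\psi_\ell(\sv)\le\max_mq_ms_m\le\qv\T\sv$. Averaging over $\ell$ gives condition (i) of Lemma~\ref{l:up}, and \eqref{e:first} gives (ii). The lemma supplies the uplink powers.

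For sharpness, let $\Am$ have ones on and above the diagonal and zeros below it. Take any $\Fm$, with $\Cm=\Id$, $\Bm=\diag(1,\epsilon,\dots,\epsilon)$, and $\Hm=\Bm^{-1}\Fm\Am$. Then $\Wm=\mathbf 0$. Equal downlink powers give every user the rate $\frac12\log^+\big(P/(1+(L-1)\epsilon^2)\big)$. On the uplink, $x_\ell\ge s_1=1$ for every user, so the average rate is at most $\frac12\log(1+P/L)$. Let $\epsilon\to0$ and $P\to\infty$.

(c) We first record two bounds that hold for any design. Put $\Pm=\diag(\pv)$, $\Um=\Hm\Cm\Pm^{1/2}$, and $\Gm=\Id+\Um\T\Um$. Let $\uv_m\T$ be row $m$ of $\Fm\Am\Pm^{1/2}$. Minimizing over the equalizer gives
\begin{equation}\label{e:mmse}
s_m\ge\min_{\bv}\big(\|\bv\|^2+\|\Um\T\bv-\uv_m\|^2\big)=\uv_m\T\Gm^{-1}\uv_m .
\end{equation}
By Cauchy--Schwarz, $\uv\T\Gm^{-1}\uv\ge u_\ell^2/G_{\ell\ell}$. Applied to row $m(\ell)$, this shows that every tuple attained in $\Su$ with these powers satisfies
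\begin{equation}\label{e:single}
2^{2R_\ell}\le G_{\ell\ell}.
\end{equation}

Now take $P=150$, $\Cm=\Id$, $\Bm=\diag(1/\sqrt7,1/\sqrt8)$, and
\[
\Hm=\begin{bmatrix}\sqrt7&\sqrt7\\ \sqrt2&-\sqrt2\end{bmatrix},\qquad
\Am=\begin{bmatrix}1&1\\1&0\end{bmatrix},\qquad
\Fm=\begin{bmatrix}1&0\\-1/2&1\end{bmatrix}.
\]
Then $\Wm=\mathbf 0$, and $\qv=(560,560)$ has total power $150$. Both users obtain the rate $\frac12\log560$ in $\Sd$.

Suppose that some design gives both uplink users at least $\frac12\log\beta$, where $\beta=559$. Put $\rho_\ell=g_\ell p_\ell$, so that $\rho_1+\rho_2\le150$. Then $G_{\ell\ell}=1+9\rho_\ell$, $G_{12}^2=25\rho_1\rho_2$, and $\tr\Gm\le1352$. Lemma~\ref{l:rearr}(b), \eqref{e:mmse}, and Hadamard's inequality give $x_1x_2\ge s_1s_2\ge p_1p_2/\det\Gm$. Hence $\det\Gm\ge\beta^2$.

If both entries in the first row of the integer matrix are nonzero, then $p_1,p_2\ge\beta s_1$ and $s_1\ge(p_1+p_2)/\|\Gm\|$. Thus $\|\Gm\|\ge2\beta$, and
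\[
\tr\Gm\ge\|\Gm\|+\beta^2/\|\Gm\|\ge5\beta/2>1352,
\]
a contradiction. Otherwise, by symmetry, the first row involves only user 1. By \eqref{e:single}, $\rho_2\ge62$, so $\rho_1\le88$. Then
\[
\beta\le\frac1{(\Gm^{-1})_{11}}=1+\rho_1\Big(9-\frac{25\rho_2}{1+9\rho_2}\Big)\le1+88\cdot\frac{25}4=551,
\]
again a contradiction. \hfill$\blacksquare$

\section{Conclusion}\label{s:conc}

Integer-forcing satisfies uplink-downlink duality for individual rates, as conventional linear architectures do, and one matching can always serve both links. With SIC and DPC, duality holds in one direction and fails in the other by up to $\frac12\log L$ bits per user. Integer-forcing alone approaches every weighted sum capacity, and the whole capacity region if users are split. Without splitting, its worst-case gap is $\frac12\log L+O(1)$ bits per single-antenna user. We have not determined the additive constant in this last result, nor whether its lower bound extends to $\Sd$.

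\appendices
\section{Proof of Theorem~\ref{t:zero}}

By Theorem~\ref{t:main}, it suffices to treat the uplink. We first show that integer-forcing approaches the rates of any conventional SIC scheme. Suppose that stream $k$ carries a unit-power signal along $\vv_k$ and arrives along $\hv_k$, and that the streams are decoded in increasing order. Put
\[
\Sig_k=\Id+\sum_{i\ge k}\hv_i\hv_i\T,\qquad \fv_k=\Sig_k^{-1}\hv_k,\qquad \nu_k=\frac{\det\Sig_{k+1}}{\det\Sig_k}.
\]
The SIC rate of stream $k$ is $\frac12\log(1/\nu_k)$, and
\[
\|\fv_k\|^2+(\fv_k\T\hv_k-1)^2+\sum_{i>k}(\fv_k\T\hv_i)^2=1-\hv_k\T\Sig_k^{-1}\hv_k=\nu_k .
\]
For $\theta>1$, choose $p_k=\theta^k$, $\cv_k=\vv_k/\sqrt{p_k}$, and $\bv_k=\sqrt{p_k}\,\fv_k$. The transmit power is unchanged. Let $\Am$ be lower unitriangular, with $A_{ki}$ a nearest integer to $\sqrt{p_k/p_i}\,\fv_k\T\hv_i$ for $i<k$. Each rounding error contributes at most $p_i/4$ to $s_k$, so
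\[
\nu_k\le\frac{s_k}{p_k}\le\nu_k+\frac1{4(\theta-1)} .
\]
For large $\theta$, the $s_k$ increase with $k$ and the identity matching is admissible. The rates tend to the SIC rates as $\theta\to\infty$.

A weighted sum is maximized at a corner point of \eqref{e:cap}. Writing each $\Km_\ell$ as a sum of at most $M_\ell$ rank-one terms, decoded consecutively, proves (a).

For (b), we use rate splitting \cite{ru} and include the short argument for vector channels. Given a noise covariance $\Sig\succ0$, let
\[
f(\zv)=\tfrac12\log\det\Big(\Sig+\sum_\ell z_\ell\Hm_\ell\Km_\ell\Hm_\ell\T\Big)-\tfrac12\log\det\Sig ,
\]
and let $\mathbf 1_S$ be the indicator vector of $S$. Suppose that $R(S)\le f(\mathbf 1_S)$ for all $S$, with equality for $S=[L]$. We claim that SIC attains $\Rv$ after the covariances are split into at most $2L-1$ pieces in all.

The case $L=1$ is trivial. For $L>1$, take the least $z\in[0,1]$ for which some nonempty $S\not\ni1$ has
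\[
R(S)\ge f(\mathbf 1_S+z\mathbf 1_{\{1\}})-f(z\mathbf 1_{\{1\}}).
\]
Such a $z$ exists, since $z=1$ and $S=[L]\setminus\{1\}$ qualify. Decode the piece $z\Km_1$ last, subtract its rate from $R_1$, and absorb it into the noise. By minimality and continuity, the remaining problem satisfies the same hypotheses, with equality also at $S$. It therefore separates into a problem for $[L]\setminus S$, decoded first, and a problem for $S$. Induction gives at most $1+(2|S|-1)+(2(L-|S|)-1)=2L-1$ pieces. Splitting each piece into rank-one streams proves (b). \hfill$\blacksquare$

\section{Proof of Theorem~\ref{t:gap}}

\subsection{Achievability}

By Theorem~\ref{t:main}, we again work on the uplink. Choose transmit powers $\rho_\ell$ for which $\Rv$ satisfies \eqref{e:cap}. For any $\pv>0$, take $c_\ell=\sqrt{\rho_\ell/p_\ell}$. The matrix $\Gm\succeq\Id$ in \eqref{e:mmse} then does not depend on $\pv$, and $R(S)\le\frac12\log\det\Gm_{S,S}$ for all $S$. With the optimal equalizer, an integer row $\av\T$ has noise variance
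\[
\phi_{\pv}(\av)=\av\T\Pm^{1/2}\Gm^{-1}\Pm^{1/2}\av .
\]
Let the rows of $\Am$ attain the successive minima $s_1\le\dots\le s_L$ of this form. We use Minkowski's second theorem \cite{nguyen}: the successive minima of a positive definite form on $\ZZ^k$ have product at most $\gamma_k^k$ times its determinant.

\emph{A continuous choice of rates.} For a subspace $V\subseteq\RR^L$, let $\piv V$ be the set of positions that occur as the first nonzero coordinate of a vector in $V$. This set has $\dim V$ elements and grows with $V$, and the projection of $V$ onto these coordinates is bijective. Let $V_m$ be the span of the first $m$ rows of $\Am$. Match row $m$ to the user in $\piv V_m\setminus\piv V_{m-1}$. This matching is uplink-admissible, and it assigns to user $\ell$ the variance
\[
x_\ell(\pv)=\min\big\{r:\ \ell\in\piv\operatorname{span}\{\av\in\ZZ^L:\phi_{\pv}(\av)\le r\}\big\}.
\]
If two forms agree within a factor $\lambda$, so do the corresponding values of $x_\ell$. Thus $x_\ell$ is continuous in $\pv$.

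\emph{Separated powers.} Let $S$ be nonempty, $T=[L]\setminus S$, and $\mu=\min_{\ell\in S}p_\ell$. Suppose that $p_\ell\le\theta\mu$ on $T$, where $\theta\|\Gm\|<1$. We claim that
\begin{equation}\label{e:sep}
\prod_{\ell\in S}\frac{x_\ell(\pv)}{p_\ell}\le\frac{\big(\Gamma_L(1+L\theta\|\Gm\|)\big)^{|S|}}{\det\Gm_{S,S}} .
\end{equation}
The coordinate vectors indexed by $T$ have $\phi_{\pv}\le\theta\mu$. Every integer vector with $\av_S\ne\mathbf 0$ has $\phi_{\pv}\ge\mu/\|\Gm\|>\theta\mu$. Hence $V_{|T|}=\RR^T$, and the users in $S$ receive the last $|S|$ minima.

By the Schur complement formula, minimizing $\phi_{\pv}$ over real $\av_T$ leaves
\[
\bar\phi(\av_S)=\av_S\T\Pm_{S,S}^{1/2}(\Gm_{S,S})^{-1}\Pm_{S,S}^{1/2}\av_S ,
\]
which is at least $\mu/\|\Gm\|$ on nonzero integer vectors. Rounding the minimizer to integers adds at most $L\theta\mu$. Lift in this way the vectors attaining the successive minima $\bar s_i$ of $\bar\phi$. Together with the coordinate vectors of $T$, they show that $s_{|T|+i}\le(1+L\theta\|\Gm\|)\bar s_i$. Minkowski's theorem for $\bar\phi$ gives \eqref{e:sep}.

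\emph{A fixed point.} Choose $Z$ so large that $\theta=2^{-Z/L}$ satisfies $\theta\|\Gm\|<1$ and $\Gamma_L(1+L\theta\|\Gm\|)<2^{2\delta}$. For $\zv\in[0,Z]^L$, put $p_\ell=2^{z_\ell}$ and
\[
d_\ell(\zv)=R_\ell-\delta-\tfrac12\log\big(p_\ell/x_\ell(\pv)\big).
\]
By Brouwer's theorem, the map that clips each coordinate of $\zv+\dv(\zv)$ to $[0,Z]$ has a fixed point. At this point, $d_\ell\ge0$ whenever $z_\ell>0$, and $d_\ell\le0$ whenever $z_\ell<Z$.

Suppose that some $d_k>0$. Then $z_k=Z$. The points $z_\ell$ cut $[0,Z]$ into at most $L$ intervals, so one interval has length at least $Z/L$. Let $S$ consist of the users at or above its upper end. Then $k\in S$ and $z_\ell>0$ on $S$, so $d(S)>0$. But \eqref{e:sep} applies to $S$ and gives $d(S)<0$. Hence every $d_\ell\le0$, which proves (a).

\subsection{Converse}

We construct a channel on which sparse integer combinations are noisy. The net argument is the standard one for restricted isometries \cite{bddw}.

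\begin{lemma}\label{l:Q}
There is an $L\times L$ matrix $\Qm\succeq\Id$ such that $(\ln\Qm)_{\ell\ell}\le28$ for all $\ell$, and $\vv\T\Qm\vv\ge\big(L/(200k)\big)^2\|\vv\|^2$ whenever $\vv$ has at most $k\ge1$ nonzero entries.
\end{lemma}

\begin{IEEEproof}
Let $\mathbf O$ be a Haar-distributed orthogonal matrix and $\Qm=\mathbf O\T\diag\big((2L/i)^6\big)_{i\in[L]}\mathbf O$. The second property is trivial for $k\ge L/2$, so let $k<L/2$. For a fixed unit vector $\vv$ and $0<\alpha<1$, \cite[Lemma 2.2]{dg} gives
\[
\Pr\big(\|(\mathbf O\vv)_{[2k]}\|^2\le2\alpha k/L\big)\le(e\alpha)^k .
\]
Put $\zeta=(k/L)^2/100$. The unit vectors with at most $k$ nonzero entries have a $\zeta/2$-net of size at most $(5eL/(k\zeta))^k$. The probability that some net point has $\|(\mathbf O\vv)_{[2k]}\|\le\zeta$ is at most
\[
\Big(\frac{5eL}{k\zeta}\cdot\frac{e\zeta^2L}{2k}\Big)^k\le5^{-k}.
\]
Thus, with probability at least $3/4$, for all $k$ every such unit vector has $\|(\mathbf O\vv)_{[2k]}\|\ge\zeta/2$. This gives $\vv\T\Qm\vv\ge(L/k)^6\zeta^2/4=(L/(200k))^2$.

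Next, $(\ln\Qm)_{\ell\ell}=6\ln2+\sum_i\mu_iO_{i\ell}^2$ with $\mu_i=6\ln(L/i)$. Comparison with integrals gives $\sum_i\mu_i\le6L$ and $\sum_i\mu_i^2\le72L$. So $(\ln\Qm)_{\ell\ell}$ has mean below $11$. By the fourth moments of a uniform unit vector, its variance is at most $2\sum_i\mu_i^2/L^2\le144/L$. Chebyshev's inequality and a union bound show that some diagonal entry exceeds $28$ with probability at most $144/17^2<1/2$. Both properties therefore hold with positive probability.
\end{IEEEproof}

Take $\Hm=\Qm^{-1/2}$. Jensen's inequality gives $\ln(\uv\T\Qm^{-1}\uv)\ge-\uv\T(\ln\Qm)\uv$ for unit vectors $\uv$. Summing over an orthonormal eigenbasis of $(\Qm^{-1})_{S,S}$ yields $\det(\Qm^{-1})_{S,S}\ge e^{-28|S|}$. With equal powers and $P$ large, \eqref{e:cap} shows that the symmetric tuple with rate $R_0=\frac12\log(e^{-28}P/L)$ lies in $\Cc$.

Suppose that a tuple in $\Su$, for any design, gives every user at least $\frac12\log\beta$, where $\beta\ge1+\|\Qm\|$. Put $\Dm=\Cm\Pm^{1/2}$ and $\rho_\ell=D_{\ell\ell}^2$, so that $\Gm=\Id+\Dm\Qm^{-1}\Dm$. By \eqref{e:single}, $\rho_\ell\ge\beta-1\ge\|\Qm\|$. Hence $\Gm\preceq2\Dm\Qm^{-1}\Dm$.

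Let $\av\T$ be the first row of $\Am$, with $k$ nonzero entries, and let $\vv=\Dm^{-1}\Pm^{1/2}\av$. On its support, $v_\ell^2\ge p_\ell/\rho_\ell\ge\beta s_1/\rho_\ell$. Since $\sum_\ell\rho_\ell\le P$, Cauchy--Schwarz gives $\|\vv\|^2\ge\beta s_1k^2/P$. By \eqref{e:mmse} and Lemma~\ref{l:Q},
\[
s_1\ge\tfrac12\vv\T\Qm\vv\ge\frac{\beta L^2}{80000\,P}\,s_1 .
\]
Here $s_1>0$, so $\beta\le80000P/L^2$. For large $P$, this bound also exceeds $1+\|\Qm\|$, and so it applies to the smallest rate of every tuple in $\Su$. Some user thus falls short of $R_0$ by at least
\[
\tfrac12\log\frac{L}{80000\,e^{28}}>\tfrac12\log L-29 .
\]
Standard form extends the bound to $\Ru$, and Theorem~\ref{t:main} extends it to $\Rd$. \hfill$\blacksquare$

\begin{thebibliography}{99}
\bibitem{vjg} S. Vishwanath, N. Jindal, and A. Goldsmith, ``Duality, achievable rates, and sum-rate capacity of Gaussian MIMO broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, 2003.
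\bibitem{vt} P. Viswanath and D. Tse, ``Sum capacity of the vector Gaussian broadcast channel and uplink-downlink duality,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, 2003.
\bibitem{wss} H. Weingarten, Y. Steinberg, and S. Shamai, ``The capacity region of the Gaussian multiple-input multiple-output broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, 2006.
\bibitem{ng} B. Nazer and M. Gastpar, ``Compute-and-forward: Harnessing interference through structured codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011.
\bibitem{zneg} J. Zhan, B. Nazer, U. Erez, and M. Gastpar, ``Integer-forcing linear receivers,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.
\bibitem{hc} S.-N. Hong and G. Caire, ``Compute-and-forward strategies for cooperative distributed antenna systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013.
\bibitem{hns} W. He, B. Nazer, and S. Shamai, ``Uplink-downlink duality for integer-forcing,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~3, 2018; arXiv:1608.03351.
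\bibitem{oen14} O. Ordentlich, U. Erez, and B. Nazer, ``The approximate sum capacity of the symmetric Gaussian $K$-user interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.
\bibitem{ncnc} B. Nazer, V. Cadambe, V. Ntranos, and G. Caire, ``Expanding the compute-and-forward framework: Unequal powers, signal levels, and multiple linear combinations,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, 2016; arXiv:1504.01690.
\bibitem{hns15} W. He, B. Nazer, and S. Shamai, ``Dirty-paper integer-forcing,'' in \emph{Proc. Allerton Conf.}, 2015.
\bibitem{en} I. El Bakoury and B. Nazer, ``Uplink-downlink duality for integer-forcing in cloud radio access networks,'' in \emph{Proc. Allerton Conf.}, 2018.
\bibitem{silva} D. Silva, G. Pivaro, G. Fraidenraich, and B. Aazhang, ``On integer-forcing precoding for the Gaussian MIMO broadcast channel,'' arXiv:1611.07848.
\bibitem{qin} J. Qin, F. Jiang, T. Yang, S. Lyu, R. Liu, and S. Jin, ``Integer-forcing precoding: A geometric perspective and low-complexity algorithm design,'' arXiv:2602.20529.
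\bibitem{oen13} O. Ordentlich, U. Erez, and B. Nazer, ``Successive integer-forcing and its sum-rate optimality,'' in \emph{Proc. Allerton Conf.}, 2013.
\bibitem{zg} J. Zhu and M. Gastpar, ``Gaussian multiple access via compute-and-forward,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, 2017.
\bibitem{zez} L. Zhang, J. Evans, and J. Zhu, ``Compute-forward multiple access for Gaussian MIMO channels,'' arXiv:2409.06110.
\bibitem{dps} J.-G. Dumas, C. Pernet, and Z. Sultan, ``Fast computation of the rank profile matrix and the generalized Bruhat decomposition,'' arXiv:1601.01798.
\bibitem{gale} D. Gale, ``Optimal assignments in an ordered set: An application of matroid theory,'' \emph{J. Combin. Theory}, vol.~4, 1968.
\bibitem{yates} R. D. Yates, ``A framework for uplink power control in cellular radio systems,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~13, 1995.
\bibitem{mcm} C. T. McMullen, ``Minkowski's conjecture, well-rounded lattices and topological dimension,'' \emph{J. Amer. Math. Soc.}, vol.~18, 2005.
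\bibitem{nguyen} P. Q. Nguyen, ``Hermite's constant and lattice algorithms,'' in \emph{The LLL Algorithm}. Springer, 2010.
\bibitem{oe} O. Ordentlich and U. Erez, ``A simple proof for the existence of `good' pairs of nested lattices,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, 2016.
\bibitem{ru} B. Rimoldi and R. Urbanke, ``A rate-splitting approach to the Gaussian multiple-access channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~42, 1996.
\bibitem{bddw} R. Baraniuk, M. Davenport, R. DeVore, and M. Wakin, ``A simple proof of the restricted isometry property for random matrices,'' \emph{Constr. Approx.}, vol.~28, 2008.
\bibitem{dg} S. Dasgupta and A. Gupta, ``An elementary proof of a theorem of Johnson and Lindenstrauss,'' \emph{Random Structures Algorithms}, vol.~22, 2003.
\end{thebibliography}
\end{document}
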